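\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{exam}[theorem]{Example}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\X}{\mathcal{X}}
\renewcommand{\L}{\mathcal{L}}

\begin{document}

\title[Rotational beta expansion: Optimal thresholds]
{Rotational beta expansion: Optimal thresholds for thin domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Akiyama and Caalim bounded, in terms of the fundamental parallelogram, the
expansion constants beyond which every rotational beta transformation has a
unique absolutely continuous invariant measure, and one equivalent to
Lebesgue measure. We determine the asymptotic size of both optimal
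thresholds. If the side ratio $\lambda$ is $1$ or at least $2$, the first is
$(3-2\sqrt2)\lambda+O(1)$, uniformly in the angle of the parallelogram. The
second lies between $\kappa$ and $\kappa+1/\kappa$ whenever $\kappa\ge 21$,
where $\kappa$ is the ratio of the longer side to the shortest lattice vector.
The order of the term $1/\kappa$ is optimal.
\end{abstract}

\maketitle

\section{Introduction}

Take a real number $\beta>1$, a non-real $\zeta$ of modulus one, and a lattice
$\L=\Z\eta_1+\Z\eta_2$ in $\C$. For $\xi\in\C$, put
$\X=\xi+[0,1)\eta_1+[0,1)\eta_2$. The {\it rotational beta transformation}
$T:\X\to\X$ is determined by
$$
T(z)\equiv\beta\zeta z \pmod{\L}.
$$
Akiyama and Caalim \cite{AC1} introduced it as a planar version of the beta
transformation of R\'enyi \cite{Renyi}. It always has an invariant probability
measure which is absolutely continuous with respect to Lebesgue measure
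(an ACIM), but there may be several, and their densities may vanish on open
sets.

Changing $\X$ only on its boundary, we may assume that $|\eta_1|\ge|\eta_2|$
and that the angle $\theta$ between $\eta_1$ and $\eta_2$ lies in $(0,\pi/2]$.
Then $\X$ has width $w=|\eta_2|\sin\theta$ and area $|\X|=|\eta_1|w$. Let
$r(\L)$ denote the covering radius of $\L$. Theorem 1.1 of \cite{AC1} states
that the ACIM is unique for $\beta>B_1$, and is also equivalent to Lebesgue
measure for $\beta>B_2$, where
$$
B_n=\max\left\{\nu_n(\theta),\frac{2r(\L)}{w}\right\},\qquad
\nu_2(\theta)=1+\frac1{\sin\theta\cos(\theta/2)},
$$
and $\nu_1$ is an explicit function with $\nu_1(\theta)\sim1/\theta$ as
$\theta\to0$. That paper asks for better bounds.

Given $\eta_1$ and $\eta_2$, let $B_1^*$ and $B_2^*$ be the optimal ones: the
least numbers in $[1,\infty)$ beyond which the respective conclusions hold for
all $\zeta$ and $\xi$. We show that they are governed by two different
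quantities. Put $\delta=|\eta_1-\eta_2|$ and
$$
\lambda=\frac{|\eta_1|}{|\eta_2|},\qquad
\kappa=\frac{|\eta_1|}{\min\{|v|\ :\ 0\ne v\in\L\}},\qquad
\kappa'=\frac{|\eta_1|}{\delta}.
$$
Clearly $\lambda\le\kappa$ and $1/\sqrt2\le\kappa'\le\kappa$. Hermite's
inequality $\min|v|^2\le 2|\X|/\sqrt3$ gives
\begin{equation}\label{Hermite}
\frac{\lambda}{\sin\theta}=\frac{|\X|}{w^2}\le\frac2{\sqrt3}\,\kappa^2 .
\end{equation}

\begin{theorem}\label{Unique}
Each of the following conditions implies that $T$ has a unique ACIM.
\begin{itemize}
\item[(a)] $\lambda>1$ and $\beta>6+\max\{\lambda,\,6/(\lambda-1)\}$.
\item[(b)] $\beta>\sqrt{1+16\,\delta^2/w^2}$.
\item[(c)] $\lambda\ge400$ and $\beta>(3-2\sqrt2)\lambda+2$.
\end{itemize}
\end{theorem}

A rhombus has $\delta/w=1/\cos(\theta/2)\le\sqrt2$, so (b) covers all rhombi
when $\beta\ge6$. Thus, for every fixed side ratio, $B_1^*$ stays bounded as
$\theta\to0$, although both terms in $B_1$ tend to infinity.

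\begin{theorem}\label{Equiv}
If $\beta>\max\{21,\,\kappa,\,\kappa'+1/\kappa'\}$, then $T$ has a unique ACIM,
and it is equivalent to Lebesgue measure on $\X$. If $\X$ is a rectangle, then
$\beta>\max\{1+\sqrt2,\,\kappa\}$ suffices.
\end{theorem}

Since $\kappa<2r(\L)/w$ and $\kappa'\le1/\sin\theta$, the first of these bounds
is strictly smaller than $B_2$ whenever $B_2>21$. Examples \ref{Two} and
\ref{Onto} give matching lower bounds, and we obtain the following.

\begin{cor}\label{Optimal}
We always have $B_1^*\ge(3-2\sqrt2)\lambda$ and $B_2^*\ge\kappa$. Moreover,
\begin{align*}
B_1^*&\le(3-2\sqrt2)\lambda+2 &&\text{if }\lambda\ge400,\\
B_2^*&\le\kappa+1/\kappa &&\text{if }\kappa\ge21.
\end{align*}
If $\lambda=1$ or $\lambda\ge2$, then $B_1^*=(3-2\sqrt2)\lambda+O(1)$ with an
absolute implied constant. The equality $B_2^*=\kappa$ holds if
$\kappa\ge\max\{21,\kappa'+1/\kappa'\}$, and also for every rectangle with
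$\lambda\ge1+\sqrt2$.
\end{cor}

By (\ref{Hermite}), the condition $\kappa\ge21$ holds outside a compact set of
shapes. The term $1/\kappa$ has the right order, because rhombi with
$\theta\le\pi/3$ satisfy $B_2^*\ge\kappa+5/(8\kappa)$ (Example \ref{Rhombus}).

\begin{rem}\label{Sequel}
The closest later work is the sequel \cite{AC2}. It assumes a property (S):
for each $z\in\X$ there is an $n$ with $2r(T^{-n}(z)+\L)\le\beta w$. This holds
in particular when $2r(\L)\le\beta w$. Under (S), Theorem 1.6 of \cite{AC2}
replaces $\nu_1$ and $\nu_2$ by functions smaller than $3$. Property (S) forces
$T$ to be onto, so by Example \ref{Onto} it cannot give a bound for $B_1^*$
below $\kappa$. Theorem \ref{Unique} does not need surjectivity.

Theorems 1.1 and 1.6 of \cite{AC2}, as stated in the arXiv version, would also
give $B_2^*\le\max\{3,2r(\L)/w\}$. Example \ref{Rhombus} shows that this fails
for thin rhombi. The proofs there use that a disc in $\beta\zeta\X$ avoiding
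$T^{-n}(z)+\L$ cannot meet two parallel lines of $\partial\X+\L$, whereas (S)
only bounds its diameter by $\beta w$. We use no result of \cite{AC2}.
\end{rem}

\begin{rem}
Two questions remain open here. We do not improve the bounds of \cite{AC1} for
domains close to a square. We also do not know whether $B_1^*$ is bounded on
the range $1<\lambda<2$. In that range $\delta/w\le\sqrt2+(\lambda-1)/\sin\theta$,
so (a) and (b) together give $B_1^*=O(\theta^{-1/2})$, while $B_1$ has order at
least $1/\theta$.
\end{rem}

As in \cite{AC1,AC2}, we start from a disc on which an invariant density is
positive. The growth argument in \S\ref{Regions} is a forward version, for
convex sets, of their estimate of holes. In \S\ref{ProofU} we compare two
invariant sets through a random process which stays in each of them but forgets
its starting point. In \S\ref{ProofE} we follow strips parallel to lattice
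vectors.

\section{Invariant regions}\label{Regions}

Move the origin to the centre of $\X$, and write $x=(x_1,x_2)$ for
$x_1\eta_1+x_2\eta_2$. Then $\L=\Z^2$, the interior of $\X$ is
$\X^\circ=(-1/2,1/2)^2$, and
$$
T(x)\equiv F(x):=Ax+F(0)\pmod{\Z^2},
$$
where $A$ is multiplication by $\beta\zeta$. As $\xi$ varies, $F(0)$ takes all
values. Distances, discs, rectangles and widths in the plane always refer to
the Euclidean metric of $\C$. Discs, rectangles and strips are open.

The {\it cells} are the sets $\X^\circ+n$ with $n\in\Z^2$. The
{\it $j$-th extent} of a convex set $S$ is the length of the interval $x_j(S)$.
A disc of diameter $d$ has extents $d/(\lambda w)$ and $d/w$.

An {\it invariant region} is a non-empty open set $U\subset\C$ with
$$
U+\Z^2=U,\qquad F(U\cap\X^\circ)\subset U.
$$
If a translate of a set $S$ lies in $U$ and in a cell, then a translate of $AS$
lies in $U$.

We quote two facts. A piecewise affine expanding map of a polygon, with
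finitely many polygonal pieces, has an ACIM \cite{Tsujii}. The density of any
ACIM of $T$ has a positive essential infimum on some disc; see
\cite[Theorem 5.2 and its proof]{Saussol}, applied to $T$ in \cite[\S2]{AC1}.

\begin{lem}\label{Reduce}
If any two invariant regions meet, then $T$ has a unique ACIM. If $\C$ is the
only invariant region, this ACIM is equivalent to Lebesgue measure on $\X$.
\end{lem}

\begin{proof}
Extend an invariant density $h$ periodically. Let $U_h$ be the set of points
having a neighbourhood on which $h>0$ almost everywhere. It is open, periodic
and non-empty. Invariance gives $h(F(x))\ge\beta^{-2}h(x)$ for almost all
$x\in\X^\circ$, so $U_h$ is an invariant region. If two invariant densities
differ, then the positive and negative parts of their difference are invariant
and non-zero, and their regions are disjoint. Finally, $U_h=\C$ means that
$h>0$ almost everywhere.
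\end{proof}

\begin{lem}\label{Half}
A bounded open convex set $S$ whose $j$-th extent is at most $2$ contains a
translate of $S/2$ which meets no line $x_j\in\frac12+\Z$.
\end{lem}

\begin{proof}
The interval $x_j(S)$ contains an open interval of half its length which avoids
$\frac12+\Z$. The sets $(S+p)/2$ with $p\in\overline S$ lie in $S$, and their
projections run through all subintervals of that length.
\end{proof}

In the rest of this section, $U$ is an invariant region.

\begin{lem}\label{Grow}
Let $S$ be a bounded open convex neighbourhood of $0$ with
$A^{-1}S\subset\gamma S$.
\begin{itemize}
\item[(i)] If $\gamma<1/4$, one extent of $S$ is at most $2$ and the other is at
most $4$, then $U\cap\X^\circ$ contains a translate of $S/4$.
\item[(ii)] If $\gamma<1/2$ and $S=\{|x_1|<h_1,\ |x_2|<h_2\}$ with
$h_1,h_2\le1$, then $U$ contains a translate of $S$.
\end{itemize}
In particular, if $\beta>4$, then $U$ contains a disc of diameter $\beta w/2$.
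\end{lem}

\begin{proof}
Suppose that $U$ contains a translate of $tS$ with $0<t\le1$, as it does for
small $t$. In case (i), apply Lemma \ref{Half} twice, starting with the smaller
extent. This puts a translate of $tS/4$ in $U$ and in a cell. Hence $U$ contains
a translate of $tS/(4\gamma)$. After finitely many repetitions we may take
$t=1$. In case (ii), the two sides can be halved separately, so the same
argument works with $2$ in place of $4$. For the last assertion, apply (i) to
a disc of diameter $2w$.
\end{proof}

For $0\ne v\in\L$, periodicity gives
\begin{equation}\label{Line}
[x-v/2,\,x+v/2]\subset U\quad\Longrightarrow\quad x+\R v\subset U.
\end{equation}

\begin{lem}\label{Strip}
Suppose that $U$ contains a rectangle with sides $\ell$ and $\omega$. For
$0\ne v\in\L$, let $v'$ and $v''$ be the absolute values of the components of
$v$ along these two sides, respectively.
\begin{itemize}
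\item[(i)] If $v'<\ell$ and $v''<\omega$, then $U$ contains a strip parallel to
$v$ of width $\bigl((\ell-2v')v''+\omega v'\bigr)/|v|$.
\item[(ii)] If $\ell\ge\omega+2|\X|/\omega$, then $U$ contains a strip of width
$\omega$ parallel to a primitive $v\in\L$ with $v'\le|\X|/\omega$ and
$v''<\omega$.
\end{itemize}
\end{lem}

\begin{proof}
The points $x$ for which both $x\pm v/2$ lie in the rectangle form a rectangle
with sides $\ell-v'$ and $\omega-v''$. Its projection to the normal of $v$ has
length $((\ell-v')v''+(\omega-v'')v')/|v|$, so (\ref{Line}) gives (i). In (ii),
the vector $v$ exists by Minkowski's theorem on linear forms. The width in (i)
is then at least $\omega(v'+v'')/|v|\ge\omega$.
\end{proof}

\section{Proof of Theorem \ref{Unique}}\label{ProofU}

The next lemma replaces the covering hypothesis of \cite{AC1,AC2}. Its analytic
ingredients are classical: Fej\'er's triangular weight, familiar from
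randomized rounding, and the damping of Fourier modes by noise.

\begin{lem}\label{Fourier}
Let $P$ be a closed parallelogram whose $\Z^2$-translates tile the plane, and
let $\Pi$ be a real linear map of the plane. Let $K$ and $B$ be non-empty
bounded open sets such that $\overline B\subset AK$ and
\begin{equation}\label{Fit}
\Pi x+K\subset\X^\circ\cap(x+B)\qquad\text{for all }x\in P-P.
\end{equation}
Then any two invariant regions which contain translates of $B$ meet.
\end{lem}

\begin{proof}
Suppose that two such regions $U_1,U_2$ are disjoint. The sets
$V_j=\{x: x+B\subset U_j\}$ are non-empty, periodic and disjoint. They are closed
because $B$ is open. Choose $\varepsilon>0$ such that $B+z\subset AK$ for
$|z|\le\varepsilon$. By (\ref{Fit}) and invariance,
\begin{equation}\label{Stay}
x\in V_j\cap(P-P),\quad |z|\le\varepsilon
\quad\Longrightarrow\quad F(\Pi x)+z\in V_j.
\end{equation}

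We integrate in the coordinates $x_1,x_2$, so that $P$ has measure one. The
function $\varphi=1_P*1_{-P}$ is continuous, vanishes outside $P-P$, and
satisfies $\sum_{n\in\Z^2}\varphi(x+n)=1$. Its Fourier transform is
$|\widehat{1_P}|^2$. Parseval's identity for the function
$e^{2\pi i\omega\cdot x}$ on $P$ therefore gives
\begin{equation}\label{Parseval}
\sum_{l\in\Z^2}|\widehat\varphi(l-\omega)|=1\qquad(\omega\in\R^2).
\end{equation}
Let $\psi$ be a probability density supported in $|z|\le\varepsilon$. We have
$|\widehat\psi(k)|<1$ for $k\ne0$, and $\widehat\psi$ tends to zero at infinity.
Hence $q:=\sup_{0\ne k\in\Z^2}|\widehat\psi(k)|<1$. For a continuous periodic
function $f$, set
$$
Mf(x)=\sum_{n\in\Z^2}\varphi(x+n)\int f\bigl(F(\Pi(x+n))+z\bigr)\psi(z)\,dz.
$$
Then $M1=1$. By (\ref{Stay}), if $f$ is constant on $V_j$, then $Mf$ takes the
same constant value there.

For $f(x)=e^{2\pi ik\cdot x}$, the $l$-th Fourier coefficient of $Mf$ has
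modulus $|\widehat\psi(k)|\,|\widehat\varphi(l-\omega)|$, where
$\omega=(A\Pi)^{\mathsf T}k$. By (\ref{Parseval}), $M$ preserves absolutely
convergent Fourier series, and
$$
\|Mf\|\le q\|f\|\qquad\text{for the seminorm }
\|f\|=\sum_{k\ne0}|\widehat f(k)|.
$$
Take a smooth periodic $f$ equal to $0$ on $V_1$ and to $1$ on $V_2$. Every
$M^Nf$ has these values too. Thus $1\le2\|M^Nf\|\le2q^N\|f\|$ for all $N$, a
contradiction.
\end{proof}

By Lemma \ref{Reduce}, it remains to show under each of (a), (b) and (c) that
any two invariant regions meet.

\subsection*{Condition (a)}
Put
$$
t=\min\Bigl\{1,\frac{\lambda-1}2\Bigr\},\qquad h=\frac{1+t}2,\qquad
p=\frac{\lambda-1-2t}{2\lambda}\ge0 .
$$
Condition (a) says exactly that $\beta t>\lambda+2+4t$. Let $K$ and $B$ be the
discs about $0$ of diameters $tw$ and $(\lambda+2+4t)w$. Then
$\overline B\subset AK$. The disc $4K$ has extents $4t/\lambda\le2$ and
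$4t\le4$. By Lemma \ref{Grow}(i), every invariant region contains a translate of
$AK$, and hence of $B$.

The vectors $f_1=\eta_1-\lambda\cos\theta\,\eta_2$ and
$f_2=\eta_2-\lambda^{-1}\cos\theta\,\eta_1$ have lengths $\lambda w$ and $w$.
Let $P$ be spanned by $\eta=p\eta_1+(1-p)f_1$ and $\eta_2$. It tiles the plane
because $\eta\in\eta_1+\R\eta_2$. Define
$$
\Pi\eta=p\eta_1,\qquad \Pi\eta_2=\eta_2-hf_2 .
$$
A point of $P-P$ has the form $x=r\eta+s\eta_2$ with $|r|,|s|\le1$. It satisfies
$$
|(\Pi x)_1|\le p+\frac h\lambda=\frac12-\frac t{2\lambda},\qquad
|(\Pi x)_2|\le1-h=\frac12-\frac t2,
$$
and
$$
|x-\Pi x|\le(1-p)\lambda w+hw=\frac{(\lambda+2+3t)w}2 .
$$
These inequalities give (\ref{Fit}), so Lemma \ref{Fourier} applies.

\subsection*{Condition (b)}
The form $u(x)=x_1+x_2$ vanishes on the lattice vector $\eta_1-\eta_2$ of length
$\delta$. For an invariant region $U$, let $Y$ be the set of $y\in\R$ such that
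$U$ contains the open $(w/8)$-neighbourhood of the line $u=y$. This set is
closed and has period $1$.

Condition (b) reads $(\beta w/8)^2-(\delta/2)^2>(w/8)^2$. By (\ref{Line}), there
is thus an $\varepsilon>0$ with the following property: if $U$ contains the disc
of radius $\beta w/8$ about $x$, then $u(x)+[-\varepsilon,\varepsilon]\subset Y$.
Since $\delta\ge w$, we have $\beta>4$, and Lemma \ref{Grow} shows that
$Y\ne\emptyset$. If $y\in Y$ and $|y|\le3/4$, then the disc of radius $w/8$
about $(y/2,y/2)$ lies in $U\cap\X^\circ$. Writing
$u(F(y/2,y/2))=\alpha y+\alpha_0$, we obtain
$$
y\in Y\cap[-3/4,3/4]\quad\Longrightarrow\quad
\alpha y+\alpha_0+[-\varepsilon,\varepsilon]\subset Y.
$$

Every closed interval of length at most $1/2$ has an integer translate in
$[-3/4,3/4]$. If $|\alpha|\ge1$, iteration therefore gives an interval in $Y$ of
length greater than $1/2$, and any two such periodic sets meet. If $|\alpha|<1$,
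the distance $d\le1/2$ between two such sets is attained and satisfies
$d\le|\alpha|d$, so again they meet. In both cases the regions meet.

\subsection*{Condition (c)}
Write $A=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ and
$\rho=|\beta\zeta-a|>0$. We have $(\beta\zeta-a)\eta_1=c\eta_2$,
$(\beta\zeta-d)\eta_2=b\eta_1$ and $a+d=2\operatorname{Re}(\beta\zeta)$. Hence
\begin{equation}\label{Entries}
\det A=\beta^2,\qquad |a+d|\le2\beta,\qquad |c|=\lambda\rho,\qquad
|b|=\rho/\lambda .
\end{equation}
Condition (c) gives $\beta>70$ and $\lambda<5.83(\beta-2)$. We distinguish two
cases.

\medskip
\noindent{\it Case 1: $|a|>\beta^2/8$.}
Put $\lambda'=|c/a|$. Since $|\rho-|a||\le\beta$, we have
$|\lambda'/\lambda-1|\le8/\beta$, and so
$$
350<\lambda'<5.83(\beta+6).
$$
Consider the linear forms
$$
p(x)=(A^{-1}x)_2=\frac{ax_2-cx_1}{\beta^2},\qquad
y(x)=x_2-\frac ca\,x_1=\frac{\beta^2}a\,p(x),
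$$
and the parallelograms $R(r,s)=\{|p|<r,\ |x_2|<s\}$. We have
$|x_1|\le(|x_2|+8|p|)/\lambda'$. The identity
$\beta^2A^{-2}=(a+d)A^{-1}-I$ gives
$$
A^{-1}R(r,s)\subset R\bigl((2\beta r+s)/\beta^2,\ r\bigr).
$$
Set $K=R(1/10,1/2)$ and $B=R(1/10,\lambda'+2)$. Then $\overline B\subset AK$,
because
$$
\beta/5+\lambda'+2<6.03\beta+37<\beta^2/10 .
$$
The set $4K$ satisfies the hypotheses of Lemma \ref{Grow}(i) with $\gamma=1/5$.
So every invariant region contains a translate of $B$.

Take the tile $P=\{|x_1|\le1/2,\ |y|\le1/2\}$ and the map
$\Pi x=(x_1-(a/c)x_2,\,0)$. For $x\in P-P$ we have $p(\Pi x)=p(x)$ and
$|x_2|\le\lambda'+1$, whence $\Pi x+K\subset x+B$. Also
$|(\Pi x)_1|=|y(x)|/\lambda'\le1/\lambda'$. The two coordinates of a point of
$\Pi x+K$ are therefore less than $2.3/\lambda'$ and $1/2$ in absolute value.
Thus (\ref{Fit}) holds, and Lemma \ref{Fourier} applies.

\medskip
\noindent{\it Case 2: $|a|\le\beta^2/8$.}
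We reduce the problem to a map of the circle with one discontinuity, and argue
in the spirit of Li and Yorke \cite{LY}. Suppose that $U_1,U_2$ are disjoint
invariant regions. Put
$$
\varepsilon=\frac{|b|}{\beta^2},\qquad
\sigma=|b|\Bigl(1-\frac{2|a|}{\beta^2}\Bigr).
$$
Then $0<\varepsilon<1/\lambda$ and $\sigma>2\varepsilon$. Let $Y_j\subset\R/\Z$
be the union of all open arcs $I$ with $|I|>2\varepsilon$ and
$\{x_1\in I\}\subset U_j$.

By (\ref{Entries}), the set $S=\{|x_1|<1/\lambda,\ |x_2|<1\}$ satisfies
$A^{-1}S\subset\gamma S$ with
$$
\gamma=\frac{\max\{|a|,|d|\}+\rho}{\beta^2}\le\frac{2|a|+3\beta}{\beta^2}<\frac12 .
$$
Lemma \ref{Grow}(ii) and (\ref{Line}) show that $Y_j$ contains an arc of length
$2/\lambda$. So $Y_1$ and $Y_2$ are disjoint non-empty open sets with finitely
many components.

Let $I\subset(-1/2,1/2)$ be an open interval in $Y_j$ with $|I|>\varepsilon$.
Put $z=A^{-1}\eta_2=(-b,a)/\beta^2$. The points $x$ for which both $x\pm z/2$
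lie in $I\times(-1/2,1/2)$ form a concentric product of intervals of lengths
$|I|-\varepsilon$ and $1-|a|/\beta^2$. On this product, the first coordinate of
$F$ runs through an interval of length $|a||I|+\sigma$. By (\ref{Line}),
\begin{equation}\label{Rule}
aI+F(0)_1+(-\sigma/2,\sigma/2)\subset Y_j .
\end{equation}
One of $Y_1,Y_2$ omits the point $1/2$. Applying (\ref{Rule}) to its longest
component gives $|a|<1$.

A {\it gap} is a component of the complement of $Y_1\cup Y_2$; it may be a
single point. It has {\it type} $(j,k)$ if $Y_j$ adjoins it on the left and $Y_k$
on the right, and it is {\it mixed} if $j\ne k$. Both mixed types occur. Call a
gap {\it exceptional} if its distance from $1/2$ is at most $\varepsilon$. There
is at most one exceptional gap, since the components of $Y_j$ are longer than
$2\varepsilon$.

Let $G$ be a mixed gap which is not exceptional. Then (\ref{Rule}) applies to an
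adjoining interval on each side of $G$. The two resulting intervals are
disjoint, so $|a||G|\ge\sigma$. Between them lies a mixed gap of length at most
$|a||G|-\sigma<|G|$. If $a>0$, it can be chosen of the same type as $G$.

If $a\ge0$, choose a mixed type which has no exceptional gap. Its shortest gap
gives a contradiction. Hence $a=-m$ with $0<m<1$. The shortest mixed gap must be
exceptional, and some other mixed gap $G$ has $|G|\ge\sigma/m$. As $1/2$ is
within $\varepsilon$ of a gap, a longest component of $Y_j$, of length $\ell_j$
say, contains an interval of length $\ell_j-\varepsilon$ avoiding $1/2$. By
(\ref{Rule}), $\ell_j\ge m(\ell_j-\varepsilon)+\sigma$. Consequently
$$
1\ge|G|+\ell_1+\ell_2\ge(\sigma-\varepsilon)\Bigl(\frac1m+\frac2{1-m}\Bigr)
\ge(3+2\sqrt2)(\sigma-\varepsilon).
$$
On the other hand, $|a|<1$ gives $\rho\ge\beta-1$ and
$$
\sigma-\varepsilon\ge\frac{\beta-1}{\lambda}\Bigl(1-\frac3{\beta^2}\Bigr)
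>\frac{\beta-2}\lambda>3-2\sqrt2 .
$$
The last two displays contradict each other.
\qed

\section{Proof of Theorem \ref{Equiv}}\label{ProofE}

In view of Lemma \ref{Reduce}, we suppose that $U\ne\C$ is an invariant region
and derive a contradiction. For a primitive $v\in\L$, consecutive lattice lines
parallel to $v$ are at distance $g(v)=|\X|/|v|$. By periodicity, a strip in $U$
parallel to $v$ has width at most
\begin{equation}\label{Narrow}
g(v)=\frac{|\eta_1|}{|v|}\,w\le\kappa w<\beta w.
\end{equation}

We begin with a rectangle $\X$ and $\beta>\max\{1+\sqrt2,\kappa\}$. For
$r\le w/2$, every point of the plane is within $\sqrt2\,r$ of the centre of a
disc of radius $r$ contained in a cell. So every disc of radius $(1+\sqrt2)r$
contains such a disc; this is the constant $\nu_2(\pi/2)$ of \cite{AC1}.
Iterating as in Lemma \ref{Grow}, we find a disc of diameter $\beta w$ in $U$.
As $|\eta_2|=w$, (\ref{Line}) gives a strip parallel to $\eta_2$ of width
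$w\sqrt{\beta^2-1}>2w$. Hence $U\cap\X^\circ$ contains a square of side $w$, and
$U$ contains one of side $\beta w$. Apply Lemma \ref{Strip}(i) to the latter
with $v=\eta_2$, and put $s=(v'+v'')/w\in[1,\sqrt2]$. We get a strip of width
$$
w(\beta s-s^2+1)=\beta w+w(s-1)(\beta-s-1)\ge\beta w,
$$
contrary to (\ref{Narrow}).

From now on $\X$ is arbitrary and $\beta>\max\{21,\kappa,\kappa'+1/\kappa'\}$.
By (\ref{Hermite}),
\begin{equation}\label{Area}
|\X|<1.155\,\beta^2w^2 .
\end{equation}

\medskip
\noindent{\it Step 1: $U$ contains a strip of width $\omega=\beta w/2$.}
Put $\ell=w+8|\eta_1|/\beta^2$. By (\ref{Area}), $\ell<10.24w$. Lemma \ref{Grow}
gives a disc in $U$ of diameter $\omega>10.5w$. This disc contains a rectangle
with sides $\ell$ and $2w$, the first being parallel to $\eta_1$. Inside it we
find a rectangle with sides $\ell$ and $w$ between two consecutive lines
$x_2\in\frac12+\Z$. The first extent of this smaller rectangle is
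$$
\frac{\ell+w\cot\theta}{|\eta_1|}
=\frac{\sin\theta+\cos\theta}{\lambda}+\frac8{\beta^2}<2 .
$$
By Lemma \ref{Half}, a copy of half the size lies in $U$ and in a cell. Its image
is a rectangle with sides $\beta\ell/2=\omega+2|\X|/\omega$ and $\omega$.
Lemma \ref{Strip}(ii) now gives a strip of width $\omega$ in $U$, parallel to a
primitive vector $v$.

Put $z=A^{-1}v$. By the same lemma, the component of $z$ along $\eta_1$ is at most
$2|\eta_1|/\beta^2$ in absolute value, and the perpendicular component is less
than $w/2$. Thus $|z_2|<1/2$ and $|z_1|<1/2+2/\beta^2$, so that
\begin{equation}\label{Small}
\max\{|z_1|,|z_2|\}<0.51 .
\end{equation}

\medskip
\noindent{\it Step 2: $v=\pm(\eta_1-\eta_2)$.}
Let $u=px_1+qx_2$ vanish on $v$, where $p$ and $q$ are coprime integers. Suppose
that $|p|>|q|$. Then
$$
\{|u|<1/2,\ |x_2|<1/2\}\subset\X^\circ .
$$
Since $\omega\le g(v)$, some lattice translate of our strip has at least half its
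width inside $\{|u|<1/2\}$. So $U\cap\X^\circ$ contains the intersection of the
strip $|x_2|<1/2$, of width $w$, with a transversal strip of width
$\omega/2>5w$. This intersection contains a rectangle with sides $4w$ and $w$,
whose diameter is less than $5w$. Its image has sides $4\beta w$ and $\beta w$.
By (\ref{Area}) and Lemma \ref{Strip}(ii), $U$ contains a strip of width
$\beta w$ parallel to a lattice vector. This contradicts (\ref{Narrow}).

If $|q|>|p|$, the same argument works with the strip $|x_1|<1/2$, of width
$\lambda w\ge w$. Hence $v$ is a diagonal of $\X$. The diagonal $\eta_1+\eta_2$ is
excluded by $g(\eta_1+\eta_2)\le w<\omega$.

\medskip
\noindent{\it Step 3: the widest strip parallel to $\eta_1-\eta_2$.}
We may now take $v=(1,-1)$ and $u=x_1+x_2$. Then $g:=g(v)=\kappa'w$. Let $I$ be a
longest open interval with $\{u\in I\}\subset U$, and let $\tau=|I|$. By Step 1,
\begin{equation}\label{Tau}
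\frac12<\frac{\beta}{2\kappa'}\le\tau\le1 .
\end{equation}
We shall produce a longer interval.

Write $m(x)=u(Ax)=m_1x_1+m_2x_2$, so that $z=(m_2,-m_1)/\beta^2$. Put
$D=|m_1-m_2|$. Let $m_0=\min\{|m_1|,|m_2|\}$ if $m_1m_2>0$, and $m_0=0$
otherwise. Then $|m_1|+|m_2|=D+2m_0$. The form $m$ is the sum of $\pm m_0u$ and a
form whose coefficients have absolute values adding up to $D$. As functionals on
the Euclidean plane, $u$ and $m$ have norms $1/g$ and $\beta/g$, while $x_1$ and
$x_2$ have norms at most $1/w$. The triangle inequality gives
\begin{equation}\label{D}
D\ge(\beta-m_0)/\kappa' .
\end{equation}
Moreover, (\ref{Area}) and $g\ge\beta w/2$ give
$$
\frac D{\beta^2}=|u(z)|\le\frac{|v|}{\beta g}=\frac{|\X|}{\beta g^2}<\frac14 .
$$
If $m_0>0$, then $D+m_0=\max\{|m_1|,|m_2|\}$. Together with (\ref{Small}), this
shows that $(D+m_0)/\beta^2<0.51$ in all cases.

Let $R$ be the set of $x$ for which both $x\pm z/2$ lie in $\X^\circ$. It is a
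product of centred intervals of lengths $a_k=1-|z_k|$. On $R$, the form $u$
ranges over $(-\bar a,\bar a)$, where $\bar a=(a_1+a_2)/2$. Let $I'$ be the open
interval concentric with $I$ of length $1-j$, where $j=1-\tau+D/\beta^2$. The
preceding bounds give
\begin{equation}\label{Chi}
1-j>\frac14,\qquad
\chi:=\bar a-\frac j2=\frac{1+\tau}2-\frac{D+m_0}{\beta^2}>0.24 .
\end{equation}
After an integer translation of $I$, the closure of $I'$ contains a point $y$ with
$|y|\le j/2$. Put $W=R\cap\{u\in I'\}$, a non-empty open convex set. For $x\in W$,
the segment $[x-z/2,x+z/2]$ lies in $U\cap\X^\circ$. By (\ref{Line}), the line
$u=m(x)+u(F(0))$ lies in $U$. Hence the interval $m(W)$ has length at most $\tau$.

To bound this length from below, consider the chord
$\overline R\cap\{u=y\}$, which lies in $\overline W$. Its first extent is
$\min\{a_1,a_2,\bar a-|y|\}$. This is at least $\chi$, because
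$|a_1-a_2|\le D/\beta^2\le j$. So $m$ varies by at least $D\chi$ along the chord.

If $m_0>0$, there is a further gain. Replacing $m$ by $-m$ if necessary, assume
that $m_1,m_2>0$. From an end of the chord where $m$ is largest, move towards the
corner $(a_1,a_2)/2$ of $\overline R$. From the other end, move towards the
opposite corner. Along these paths $m$ increases and decreases, respectively, at
least $m_0$ times as fast as $u$. Within $\overline W$, the two changes of $u$ add
up to at least $\min\{1-j,\chi\}$. By (\ref{Chi}), in all cases
\begin{equation}\label{Main}
\tau\ge D\chi+0.24\,m_0 .
\end{equation}

In particular $D<4.2$. On $[0,4.2]$, the function
$f(s)=s(1+\tau)/2-s^2/\beta^2$ has derivative in $(0,1]$. By (\ref{Tau}), the
number $D_0=\beta/\kappa'$ is at most $2$. So (\ref{D}) gives
$f(D)\ge f(D_0)-m_0/\kappa'$. Since $D\chi=f(D)-Dm_0/\beta^2$ and $\kappa'>10$,
(\ref{Main}) yields
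$$
\tau\ge f(D_0)+m_0\Bigl(0.24-\frac{4.2}{\beta^2}-\frac1{\kappa'}\Bigr)\ge f(D_0).
$$
But $\beta>\kappa'+1/\kappa'$ implies
$$
f(D_0)=\Bigl(\frac\beta{\kappa'}-\frac1{\kappa'^2}\Bigr)-\frac{D_0}2(1-\tau)
>1-(1-\tau)=\tau .
$$
This contradiction completes the proof.
\qed

\section{Examples}

We keep the coordinates of \S\ref{Regions}. The first two examples apply to
arbitrary $\eta_1,\eta_2$, and complete the proof of Corollary \ref{Optimal}.

\begin{exam}\label{Two}
Let $1<\beta\le(3-2\sqrt2)\lambda$. We choose $\zeta$ and $\xi$ so that $T$ has two
ACIM's. Put $m=\sqrt2-1$, so that $m^2=1-2m=3-2\sqrt2$.

Send $\alpha\in\C$ to the first row $(a,b)$ of the matrix of multiplication by
$\alpha$. This is a real linear bijection onto $\R^2$. Its inverse has the form
$\alpha=a+b\alpha_0$ with $\alpha_0\notin\R$, and $|\alpha_0|=\lambda$ by
(\ref{Entries}). Take $a=-m$, and choose the sign of $b$ so that
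$ab\operatorname{Re}\alpha_0\ge0$. As $|b|$ goes from $0$ to $m^2$, the modulus
$|\alpha|$ goes from $m<1$ to at least $m^2\lambda$. Hence there is a non-real
$\zeta$ for which $A$ has first row $(-m,b)$ with $0<|b|\le m^2$.

Choose $\xi$ with $F(0)_1=1/2$. If $x\in\X$ and $m/2<x_1<1/2$, then
$$
\frac m2=\frac{1-m-m^2}2<-mx_1+bx_2+\frac12<\frac12 .
$$
So $T$ maps the parallelogram $\X\cap\{m/2<x_1<1/2\}$ into itself. By symmetry,
the same holds for $\X\cap\{-1/2<x_1<-m/2\}$. Each of them carries an ACIM by
\cite{Tsujii}.
\end{exam}

\begin{exam}\label{Onto}
Let $1<\beta<\kappa$, and let $v$ be a shortest non-zero vector of $\L$. If
$\zeta\eta_1$ is parallel to $v$, then $\beta\zeta\X$ lies in a closed strip
parallel to $v$ of width $\beta w<\kappa w=g(v)$. Hence $T(\X)$ misses an open
subset of $\X$. This persists under a small change of $\zeta$, so we may take
$\zeta$ non-real. Every invariant measure vanishes on the missed set, so none is
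equivalent to Lebesgue measure.
\end{exam}

\begin{exam}\label{Rhombus}
Let $\eta_1=1+ti$ and $\eta_2=1-ti$ with $0<t\le1/\sqrt3$. Up to similarity, these
are the rhombi with $\theta\le\pi/3$, and $\kappa=\kappa'=\sqrt{1+t^2}/(2t)$.
Take $\zeta=i$ and $\beta>1$ with
$$
\frac{1-t^2}{2t}<\beta<\frac{1+3t^2}{2t}.
$$
We have $\X^\circ=\{N<1\}$, where
$N(x)=|\operatorname{Re}x|+|\operatorname{Im}x|/t$. The point
$x_0=i(1-t^2)/(2\beta)$ lies in $\X^\circ$. Choose $\xi$ so that $F(x_0)=x_0$.

The solutions of $F(x)\equiv x_0\pmod\L$ are the points
$x=x_0+(kt+ji)/\beta$ with integers $j\equiv k\pmod2$. They satisfy
$$
\beta N(x)=|k|t+\frac1t\Bigl|j+\frac{1-t^2}2\Bigr| .
$$
Unless $j=k=0$, this is at least $(1+3t^2)/(2t)$. Indeed, if $j=0$ then
$|k|\ge2$; if $j$ is odd then $|k|\ge1$ and the second term is at least
$(1+t^2)/(2t)$; and otherwise the second term is at least $(3+t^2)/(2t)$.

Thus $x_0$ is the only solution in the closure of $\X$. For a small disc $E$ about
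$x_0$, the set $T^{-1}(E)$ is then the concentric disc $\beta$ times smaller. Every
invariant probability measure vanishes on the annulus $E\setminus T^{-1}(E)$.
Therefore
$$
B_2^*\ge\frac{1+3t^2}{2t}\ge\kappa+\frac{5t}4\ge\kappa+\frac5{8\kappa}.
$$

Here $2r(\L)=1+t^2$ and $w=2t/\sqrt{1+t^2}$. For $t=1/8$ we get $2r(\L)/w<4.1$,
while $(1+3t^2)/(2t)=4.1875$. So $\beta=4.15$ exceeds $\max\{3,2r(\L)/w\}$, and yet
no ACIM is equivalent to Lebesgue measure, as stated in Remark \ref{Sequel}.
\end{exam}

\end{document}
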